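# A short proof of the iHopf realization of quantum supersymmetric pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chen, Ruan and Zhu realized quasi-split iquantum supergroups of basic type as iHopf algebras, gave a formula converting between the two products, and deduced Serre relations. We give a short proof of all three theorems. The realization reduces to the existence of one character of the iHopf algebra. We obtain this character by reading words backwards, and never compute with a Serre relation. The proof therefore also applies when the defining relations are not known.

## 1. Introduction

Let $H$ be the Borel subalgebra of a quantum supergroup of basic type, and let $\tau$ be a diagram involution. Twisting the product of $H$ by a Hopf pairing gives the iHopf algebra $H^\imath_\tau=(H,\circ)$. Chen, Ruan and Zhu [CRZ] prove three theorems:

- **A.** A formula expresses ordinary monomials through $\circ$-monomials.
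- **B.** If $\tau$ fixes no isotropic node, the inclusion $\mathbf U^\imath\subset\mathbf U$ is isomorphic to an embedding $H^\imath_\tau\to(H\otimes H)^\imath$.
- **C.** The resulting deformed Serre relations hold in $H^\imath_\tau$.

### Previous proofs

Chen, Lu, Pan, Ruan and Wang [CLPRW] introduced iHopf algebras and proved B for ordinary quantum groups. They identified $(H\otimes H)^\imath$ with the Drinfeld double and constructed its coaction on $H^\imath_\tau$. Xiong [X] recovers that coaction from Hopf–Galois theory. Earlier, Kolb and Yakimov [KY1] described quasi-split coideal subalgebras by star products, for all pre-Nichols algebras of diagonal type. Cui and Shen [CS] obtained Serre presentations in super type A by projection techniques.

The main difficulty in B is to show that the construction respects the defining relations of $H$. In [CRZ], following [CLPRW], one computes coproducts of Serre elements and then checks, family by family, that a "twisted compatible map" vanishes on them. In [KY1, Theorems A and D] the corresponding vanishing is a hypothesis, condition (c), which is checked on the relations of each example.

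### What is new

The new step is Proposition 3, which replaces these checks by one argument. The obstruction is the constant term of a deformed relation. The antipode says how a minimal relation changes when its words are reversed. The mirror symmetry of matchings says how its constant term changes. The two factors differ, so the constant term is zero.

The proof needs no coproduct computation for individual Serre elements, no twisted compatible map, no PBW basis and no nondegeneracy of the pairing. It also gives more than [CRZ]:

- Theorem B holds for every admissible ideal of relations, under the numerical condition $(*)$ below. In basic type, $(*)$ is exactly the hypothesis of [CRZ].
- The deformed relations form a complete presentation.

The other ingredients adapt known ideas, and we prove them here. Recursion (8) is the analogue of [KY1, Theorem D], and its solution is a Wick formula in the style of Effros and Popa [EP]. The filtration argument of §4 is standard and is also used in [KY1]. The embedding in §6 is a coaction of the double, as in [CLPRW], followed by a character. For ordinary quantum symmetric pairs a reversal symmetry appears in [KY2, Theorem D]. There it is derived after the realization is known, whereas we use such a symmetry to prove the realization.

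## 2. Setting and statements

### 2.1 Data

Let $\Bbbk$ be a field of characteristic zero containing $\omega=\sqrt{-1}$. Fix a finite set $\mathbb I$, a parity $p:\mathbb I\to\{0,1\}$, a symmetric matrix $(q_{ij})$ of nonzero scalars, and an involution $\tau$ of $\mathbb I$ preserving $p$ and $(q_{ij})$. Put
$$\zeta_{ij}=(-1)^{p(i)p(j)}q_{ij},\qquad t_i=\begin{cases}1&\tau i=i,\\(-1)^{p(i)}&\tau i\ne i.\end{cases}$$
Fix nonzero scalars $\kappa_i$ with $\kappa_{\tau i}=t_i\kappa_i$.

Let $G\cong\mathbb Z^{\mathbb I}\times\mathbb Z/2$ be generated by the $K_i$ and an involution $\varrho$. It has the symmetric bicharacter
$$\langle K_i,K_j\rangle=q_{ij},\qquad\langle\varrho,K_i\rangle=1,\qquad\langle\varrho,\varrho\rangle=-1.$$
Write $\varrho_i=\varrho^{p(i)}$ and $Z_i=\varrho_iK_i$.

The free algebra $T=\Bbbk\langle E_i\rangle$ is graded by degree and by weight, where $E_i$ has weight $\alpha_i$. Let $\widetilde H=T\rtimes G$, with $gE_j=\langle g,Z_j\rangle E_jg$ and $G$ in degree $0$. This is a Hopf algebra in which $G$ is grouplike and
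$$\Delta E_i=E_i\otimes\varrho_i+K_i\otimes E_i,\qquad S(E_i)=-K_i^{-1}E_i\varrho_i .$$
It has the Hopf automorphism $\tau$ given by $E_i\mapsto t_iE_{\tau i}$, $K_i\mapsto K_{\tau i}$, $\varrho\mapsto\varrho$.

Call a weight-graded ideal $R\subset T$ **admissible** if it lies in degrees $\ge2$ and $R\widetilde H$ is a $\tau$-stable Hopf ideal. Fix such an $R$ and put $H=\widetilde H/R\widetilde H$. We write $\Delta a=a_1\otimes a_2$, omitting the sum. For $f\in T_\beta$ with $\beta\neq0$,
$$\Delta f=f\otimes\varrho^{p(\beta)}+K_\beta\otimes f+(\text{terms with both factors of positive degree}).\tag{1}$$

Our only further hypothesis, needed for Theorem B(b), is
$$-1\notin\Gamma,\quad\text{where }\Gamma\subset\Bbbk^\times\text{ is the group generated by all }t_i\zeta_{i,\tau i}\text{ and all }q_{ij}^2.\tag{$*$}$$

### 2.2 Basic type

In [CRZ] one has $\Bbbk=\mathbb C(q)$, with a root of $q$ adjoined if fractional powers occur, and
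$$q_{ij}=q^{(\alpha_i,\alpha_j)},\qquad\kappa_i=-1/(q_i-q_i^{-1}).$$
The identity $\kappa_{\tau i}=t_i\kappa_i$ follows from their normalization $q_{\tau i}=q_i^{t_i}$. The ideal $R$ is Yamane's ideal of relations of the positive part, and $H=\hat{\mathbf U}_q^{\ge0}$; see [Y] and [CHW, §2].

Admissibility says just that $\hat{\mathbf U}_q^{\ge0}$ is a Hopf algebra on which $\tau$ acts. This standard fact is presupposed by the definition of $H^\imath_\tau$, and it is all we use about $R$.

**Lemma 1.** *Suppose all $q_{ij}$ are rational powers of $q$. Then $(*)$ holds if $\tau$ fixes no odd node. In basic type it holds whenever $\tau$ fixes no isotropic node.*

*Proof.* Unless $i$ is odd and fixed, $t_i\zeta_{i,\tau i}=q_{i,\tau i}$. This proves the first claim.

In basic type, suppose $\tau$ fixes a non-isotropic odd node. A diagram with such a node is a chain ending in that node [CHW, Table 1], so $\tau=\mathrm{id}$. By hypothesis there is then no isotropic node, so the type is $\mathfrak{osp}(1|2n)$. With $v=q_{nn}$, all $q_{ij}$ are integer powers of $v$, while $\zeta_{nn}=-v$ and $\zeta_{ii}=v^2$ for $i<n$. Thus $\Gamma=(-v)^{\mathbb Z}$, which does not contain $-1$. ∎

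### 2.3 The pairing and the twisted products

A Hopf pairing is a bilinear form satisfying
$$\langle aa',b\rangle=\langle a,b_1\rangle\langle a',b_2\rangle,\quad\langle a,bb'\rangle=\langle a_1,b\rangle\langle a_2,b'\rangle,\quad\langle1,a\rangle=\langle a,1\rangle=\varepsilon(a).$$
We include the usual construction.

**Lemma 2.** *The bicharacter of $G$ extends to a symmetric Hopf pairing on $H$ such that, for $g,h\in G$, the form $\langle g,-\rangle$ is supported in degree $0$, the form $\langle E_i,-\rangle$ is supported in degree $1$, and*
$$\langle E_i,gE_jh\rangle=\delta_{ij}\kappa_i\langle K_i,g\rangle\langle\varrho_i,h\rangle.$$

*Proof.* These prescriptions define linear forms $\gamma_g=\langle g,-\rangle$ and $e_i=\langle E_i,-\rangle$ on $H$. Each $\gamma_g$ is multiplicative. Evaluating in degrees $\le1$ gives
$$\gamma_g\gamma_h=\gamma_{gh},\qquad\gamma_ge_i=\langle g,Z_i\rangle e_i\gamma_g,\qquad e_i(bb')=e_i(b)\gamma_{\varrho_i}(b')+\gamma_{K_i}(b)e_i(b'),$$
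where the first two identities are in the convolution algebra $H^*$. So $g\mapsto\gamma_g$, $E_i\mapsto e_i$ defines an algebra map $\widetilde H\to H^*$. The second pairing axiom holds for generators $a$, hence for their products. The induced Hopf pairing on $\widetilde H\times\widetilde H$ is determined by its values on generators, so it is symmetric. It therefore descends to $H$ in both variables. ∎

For any Hopf pairing $\sigma$ on a Hopf algebra, the product $a\circ b=\sigma(b_2,a_1)a_2b_1$ is associative: both bracketings of $a\circ b\circ c$ equal $\sigma(b_3,a_1)\sigma(c_2,a_2)\sigma(c_3,b_1)a_3b_2c_1$. The two cases we need are
$$\begin{aligned}H^\imath=H^\imath_\tau:&\quad a\circ b=\langle\tau b_2,a_1\rangle\,a_2b_1,\\
D=(H\otimes H)^\imath:&\quad(a\otimes b)(c\otimes d)=\langle a_1,d_2\rangle\langle c_2,b_1\rangle\,a_2c_1\otimes b_2d_1.\end{aligned}$$
The coproduct of $D$ is $\Delta^\imath(a\otimes b)=\langle a_2,b_2\rangle(a_1\otimes b_3)\otimes(a_3\otimes b_1)$.

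For $g,h\in G$ and $f\in T_\beta$, the definition gives
$$g\circ h=\langle\tau h,g\rangle gh,\qquad g\circ f=\langle\varrho^{p(\beta)},g\rangle gf,\qquad f\circ g=\langle\tau g,K_\beta\rangle fg.\tag{2}$$
Hence the elements of $G$ are $\circ$-invertible, $Z_i=\varrho_i\circ K_i$, and
$$\begin{gathered}K_i\circ K_j=K_j\circ K_i,\qquad E_j\circ K_i=\zeta_{j,\tau i}\,\zeta_{ji}^{-1}\,K_i\circ E_j,\\
\varrho\circ\varrho=-1,\qquad\varrho\circ K_i=K_i\circ\varrho,\qquad\varrho\circ E_i=E_i\circ\varrho.\end{gathered}\tag{3}$$

### 2.4 The quantum supersymmetric pair

The algebra $\mathbf U$ is generated by $E_i,F_i$ and commuting elements $K_i^{\pm1},K_i'^{\pm1},\varrho,\varrho'$ with $\varrho^2=\varrho'^2=1$. Conjugation by $K_i,K_i',\varrho,\varrho'$ multiplies $E_j$ by $q_{ij},q_{ij}^{-1},(-1)^{p(j)},(-1)^{p(j)}$ respectively, and multiplies $F_j$ by the inverse scalars. The remaining relations are
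$$E_iF_j-(-1)^{p(i)p(j)}F_jE_i=\delta_{ij}\kappa_i(K_i'-K_i),\qquad f(E)=f(F)=0\quad(f\in R).$$
The Cartan generators are grouplike, $\Delta E_i$ is as above, and $\Delta F_i=F_i\otimes\varrho_iK_i'+1\otimes F_i$.

The subalgebra $\mathbf U^\imath$ is generated by $B_i$, $\tilde k_i^{\pm1}$ and $\tilde\varrho$, where
$$B_i=F_i+\varsigma_iE_{\tau i}K_i',\qquad\tilde k_i=K_iK'_{\tau i},\qquad\tilde\varrho=\varrho\varrho',\qquad\varsigma_i=t_i\,\omega^{-p(i)}.$$
These are the parameters of [CRZ, §5].

### 2.5 The theorems

Fix a word $I=(i_1,\dots,i_l)$. Write $E_I=E_{i_1}\cdots E_{i_l}$ and $\zeta(u,v)=\zeta_{i_ui_v}$. A **matching** is a set $M$, possibly empty, of arcs $(x,y)$ with pairwise distinct endpoints, such that $1\le x<y\le l$ and $i_x=\tau i_y$. By $\tau$-invariance, any two arcs $(x,y),(x',y')$ satisfy
$$\zeta(x,x')=\zeta(y,y'),\qquad\zeta(x,y')=\zeta(y,x').\tag{4}$$
Define
$$w(M)=\prod_{(x,y)\in M}\Big(-\kappa_{i_y}\prod_{x<u<y}\zeta(y,u)^{-1}\Big)\prod_{x<x'<y<y'}\zeta(y,y'),\tag{5}$$
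where the last product is over crossing pairs of arcs. Put $X^M_x=Z_{i_y}$ and $X^M_y=1$ for each arc $(x,y)$, and $X^M_u=E_{i_u}$ for each unmatched $u$.

**Theorem A.** *In $H$,*
$$E_I=\sum_Mw(M)\,X_1^M\circ\cdots\circ X_l^M.\tag{6}$$
*Equivalently, with $\prod^\circ$ denoting ordered $\circ$-products,*
$$E_I=\sum_M(-1)^{|M|}\Big(\prod^\circ_{(x,y)\in M}\varphi(x,y)\,\varrho^{p(i_x)}\circ K_{i_y}\Big)\circ\prod^\circ_{u\text{ unmatched}}E_{i_u}.\tag{7}$$
*Here*
$$\varphi(x,y)=\kappa_{i_y}\prod_{x<u<y}\zeta(y,u)^{-1}\prod_{\substack{(x',y')\in M\\x<x'<y<y'}}\zeta(y,x')\ \prod_u\frac{\zeta(u,x)}{\zeta(u,y)},$$
*and the last product is over those $u<x$ that are not left ends of arcs ending after $y$.*

Formula (7) is [CRZ, Theorem A]. Their factor $(-1)^{f(x,y)}q_{i_y}^{g(x,y)}$ equals the first two products in $\varphi$. Their factor $\langle\tau E_{i_y},E_{i_x}\rangle$ equals $\kappa_{i_y}$ if $i_x=\tau i_y$, and vanishes otherwise.

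**Theorem B.** (a) *There is a Hopf algebra isomorphism $\Phi:\mathbf U\to D$ with*
$$\begin{gathered}E_i\mapsto\varrho_iE_i\otimes\varrho_i,\qquad F_i\mapsto1\otimes E_i\varrho_i,\qquad K_i\mapsto(-1)^{p(i)}Z_i\otimes\varrho_i,\\
K_i'\mapsto1\otimes K_i,\qquad\varrho\mapsto1\otimes\varrho,\qquad\varrho'\mapsto\varrho\otimes1.\end{gathered}$$

(b) *Assume $(*)$. There is an algebra embedding $\xi:H^\imath\to D$ such that $\Phi^\imath=\Phi^{-1}\xi$ is an isomorphism onto $\mathbf U^\imath$, with*
$$\Phi^\imath(E_i)=(\omega\tilde\varrho)^{p(i)}B_i,\qquad\Phi^\imath(K_i)=\tilde\varrho^{\,p(i)}\tilde k_{\tau i},\qquad\Phi^\imath(\varrho)=-\omega\tilde\varrho.$$

By Lemma 1 this contains [CRZ, Theorem B], with the same maps and the same commutative square.

For $f\in T$, let $f^\star$ be the $\circ$-polynomial obtained by replacing each word in $f$ by the right side of (7).

**Theorem C.** *For every $f\in R$ we have $f^\star=0$ in $H^\imath$. If $\mathcal S$ is a set of weight-homogeneous generators of $R$, then $H^\imath$ is presented by generators $E_i$, $\varrho$ and invertible $K_i$, with relations (3) and $f^\star=0$ for $f\in\mathcal S$.*

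In [CRZ] the symbol $E^\star_{i_1}\circ\cdots\circ E^\star_{i_l}$ denotes the right side of (7). Their Theorem C is thus the first assertion above, applied to four families of Serre relations of $H$.

## 3. Proof of Theorem A

Put $i=i_1$ and $b=E_{i_2}\cdots E_{i_l}$. By the definition of $\circ$,
$$E_i\circ b=E_ib+\langle\tau b_2,E_i\rangle\,\varrho_ib_1 .$$
Only the terms of $\Delta b$ whose second factor has degree $1$ contribute to the last sum. There is one for each position $y\geq2$. Writing $b=b'E_jb''$ with $j=i_y$, it is
$$b'K_jb''\otimes\varrho^{p(b')}E_j\varrho^{p(b'')}.$$
By Lemma 2 its contribution vanishes unless $j=\tau i$. In that case, by (2), the contribution is
$$\kappa_j(-1)^{p(j)p(b'')}\varrho_j\,b'K_jb''=\kappa_j\prod_{1<u<y}\zeta(y,u)^{-1}\;Z_j\circ(b'b'').$$
Using $\setminus$ for deletion of positions, we obtain
$$E_I=E_{i_1}\circ E_{I\setminus1}-\sum_{y>1,\ i_y=\tau i_1}\kappa_{i_y}\prod_{1<u<y}\zeta(y,u)^{-1}\;Z_{i_y}\circ E_{I\setminus\{1,y\}}.\tag{8}$$

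The right side of (6) obeys the same recursion. The matchings in which $1$ is unmatched give the first term. Adding the arc $(1,y)$ to a matching of $I\setminus\{1,y\}$ multiplies its weight by $-\kappa_{i_y}\prod_{1<u<y}\zeta(y,u)^{-1}$. Indeed, an old arc $(x',y')$ passing over $y$ acquires the factor $\zeta(y',y)^{-1}$, and this cancels the new crossing factor $\zeta(y,y')$. Induction on $l$, starting with the empty word, proves (6).

To obtain (7), move each $X^M_x=Z_{i_y}$ to the left. By (3), this produces $\zeta(u,x)/\zeta(u,y)$ for each unmatched $u<x$. The last product in $\varphi$ also involves matched positions $u$, which are of two kinds.

- The two ends of an arc lying wholly to the left of $x$ give inverse factors, by (4).
- For a crossing $x<x'<y<y'$, the position $x$ contributes $\zeta(x,x')/\zeta(x,y')=\zeta(y,y')/\zeta(y,x')$ to $\varphi(x',y')$. Together with the factor $\zeta(y,x')$ in $\varphi(x,y)$, this gives the crossing factor of (5).

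So (6) and (7) agree term by term. ∎

## 4. Proof of Theorem C

By Theorem A, $f^\star$ evaluates to $f$ already in $\widetilde H^\imath$, which is the case $R=0$. This proves the first assertion.

By (1), if $a\in T_\beta\,g$ and $b\in T_{\beta'}h$, then
$$a\circ b\in\Bbbk^\times ab+(\text{terms of lower degree}).\tag{9}$$
Hence the elements $g\circ E_{i_1}\circ\cdots\circ E_{i_l}$ form a basis of $\widetilde H^\imath$. The relations (3) reduce every monomial in the generators to a multiple of one of these, so they present $\widetilde H^\imath$.

The projection $\widetilde H\to H$ preserves the Hopf structure, $\tau$ and the pairing. It is therefore a $\circ$-homomorphism. It remains to show:
$$\text{the kernel }R\widetilde H\text{ is generated by }\mathcal S\text{ as a }\circ\text{-ideal}.\tag{10}$$
The kernel is spanned by the products $afb$ with $f\in\mathcal S$ and $a,b$ monomials. By (9), $afb$ differs from a multiple of $a\circ f\circ b$ by an element of the kernel of lower degree. Induction on the degree proves (10). ∎

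## 5. The character

**Proposition 3.** *Assume $(*)$. There is an algebra homomorphism $\eta:H^\imath\to\Bbbk$ with*
$$\eta(E_i)=0,\qquad\eta(K_i)=1,\qquad\eta(\varrho)=-\omega.$$

*Proof.* These values respect (3), so they define a character $\eta$ of $\widetilde H^\imath$. By (10), it suffices to prove $\eta(R)=0$. Let $f\mapsto f^{\rm rev}$ be the linear map of $T$ that reverses words.

**Step 1: reversal and $\eta$.** When $\eta$ is applied to (6), only perfect matchings survive. So $\eta$ vanishes on $T_\beta$ unless
$$\beta=\sum_{k=1}^s(\alpha_{j_k}+\alpha_{\tau j_k})\tag{11}$$
for some $j_1,\dots,j_s$. In that case the sign $t_\beta=\prod_kt_{j_k}$ depends only on $\beta$, because $t_{\tau j}=t_j$.

In a perfect matching, every position under an arc is an end of another arc. Grouping the factors of (5) by pairs of arcs gives
$$\eta(E_I)=\sum_{M\text{ perfect}}\ \prod_{(x,y)\in M}\big(-\kappa_{i_y}(-\omega)^{p(i_y)}\big)\prod_{x<x'<y<y'}\frac1{\zeta(x',y)}\prod_{x<x'<y'<y}\frac1{\zeta(y,x')\zeta(y,y')}.$$
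Now reflect both the word and the matching.

- A crossing factor depends symmetrically on the two middle letters, so it is unchanged.
- A nesting factor becomes $1/(\zeta(x,y')\zeta(x,x'))$, so it is unchanged by (4).
- The scalar $\kappa_{i_y}$ becomes $\kappa_{i_x}=t_{i_y}\kappa_{i_y}$.

Therefore
$$\eta(f^{\rm rev})=t_\beta\,\eta(f)\qquad(f\in T_\beta).\tag{12}$$

**Step 2: reversal and the antipode.** We prove $\eta(f)=0$ for $f\in R\cap T_\beta$ by induction on the degree $n$. We may assume (11), so $n=2s$ is even.

Let $R'$ be the ideal of $T$ generated by the elements of $R$ of degree less than $n$. It is admissible, since $\Delta$, $S$ and $\tau$ preserve degree. By the induction hypothesis and (10), $\eta(R')=0$.

We know that $\Delta f\in R\widetilde H\otimes\widetilde H+\widetilde H\otimes R\widetilde H$, and $R$ agrees with $R'$ below degree $n$. So in the Hopf algebra $\widetilde H/R'\widetilde H$ the middle terms of (1) vanish. The antipode axiom there gives
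$$S(f)=-K_\beta^{-1}f\,\varrho^{p(\beta)}.$$
On the other hand, $S$ reverses products. Applying it letter by letter and collecting the group elements gives
$$S(f)=(-1)^n\zeta_\beta\,K_\beta^{-1}f^{\rm rev}\varrho^{p(\beta)},\qquad\zeta_\beta=\prod_{u<v}\zeta_{i_ui_v}.$$
Here $(i_1,\dots,i_n)$ is any word of weight $\beta$; the choice does not matter because $(\zeta_{ij})$ is symmetric. Comparing the two expressions, we get $f+\zeta_\beta f^{\rm rev}\in R'$. By (12),
$$(1+t_\beta\zeta_\beta)\,\eta(f)=0.$$
Finally, (11) and $\tau$-invariance give
$$t_\beta\zeta_\beta=\prod_kt_{j_k}\zeta_{j_k,\tau j_k}\prod_{k<m}(q_{j_kj_m}\,q_{j_k,\tau j_m})^2\in\Gamma.$$
By $(*)$ this is not $-1$, so $\eta(f)=0$. ∎

## 6. Proof of Theorem B

Write $a^+=a\otimes1$ and $a^-=1\otimes a$. By the product formula, $a\mapsto a^\pm$ are algebra maps from $H$, with its original product, to $D$. Moreover
$$a^+b^-=\langle a_1,b_2\rangle\,a_2\otimes b_1,\qquad b^-a^+=\langle a_2,b_1\rangle\,a_1\otimes b_2.\tag{13}$$
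This has two consequences. First, the linear map $\mu:H\otimes H\to D$, $a\otimes b\mapsto a^+b^-$, is bijective. Indeed, by (1) it multiplies each tensor product of monomials by a nonzero scalar, modulo lower degree. Second,
$$\langle a_2,b_1\rangle\,a_1^+b_2^-=\langle a_1,b_2\rangle\,b_1^-a_2^+,\tag{14}$$
since both sides equal $\langle a_1,b_3\rangle\langle a_3,b_1\rangle\,a_2\otimes b_2$.

### Part (a)

On generators, (14) says that $g^+h^-=h^-g^+$ for $g,h\in G$, and that
$$g^\pm E_j^\mp=\langle g,Z_j\rangle^{-1}E_j^\mp g^\pm,\qquad E_i^+E_j^--E_j^-E_i^+=\delta_{ij}\kappa_i(K_i^-\varrho_i^+-K_i^+\varrho_i^-).\tag{15}$$
In particular $z=\varrho^+\varrho^-$ is central and $z^2=1$. By (13), the proposed images of $E_i,F_i,K_i,K_i',\varrho,\varrho'$ are
$$z^{p(i)}E_i^+,\quad(E_i\varrho_i)^-,\quad z^{p(i)}K_i^+,\quad K_i^-,\quad\varrho^-,\quad\varrho^+.$$

The conjugation relations of $\mathbf U$ follow from those of $H$ and the first identity in (15). Multiplying the second identity on the right by $z^{p(i)}\varrho_j^-$ gives the relation between $E_i$ and $F_j$. For $f\in T_\beta$, the substitution $E_i\mapsto z^{p(i)}E_i$ multiplies $f$ by $z^{p(\beta)}$. The substitution $E_i\mapsto E_i\varrho_i$ turns $f$ into $(-1)^{\binom m2}f\varrho^m$, where $m$ is the number of odd letters in $\beta$. So the relations from $R$ are preserved, and $\Phi$ is an algebra map.

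The same substitution rules show that there are algebra maps $\iota^\pm:H\to\mathbf U$ given by
$$\begin{aligned}\iota^+&:(E_i,K_i,\varrho)\mapsto(\tilde\varrho^{\,p(i)}E_i,\ \tilde\varrho^{\,p(i)}K_i,\ \varrho'),\\
\iota^-&:(E_i,K_i,\varrho)\mapsto(F_i\varrho_i,\ K_i',\ \varrho).\end{aligned}$$
They satisfy $\Phi\iota^\pm(a)=a^\pm$. The map $\nu(a\otimes b)=\iota^+(a)\iota^-(b)$ is onto $\mathbf U$, because the relations allow every $E$ to be moved to the left of every $F$. Since $\Phi\nu=\mu$ is bijective, both $\nu$ and $\Phi$ are bijective.

The formulas for $\Delta$ on generators show that $\iota^+$ preserves the coproduct and $\iota^-$ reverses it. Thus $\Delta\nu(a\otimes b)=\nu(a_1\otimes b_2)\otimes\nu(a_2\otimes b_1)$. Likewise, (13) gives
$$\Delta^\imath(a^+b^-)=\langle a_1,b_4\rangle\langle a_3,b_2\rangle(a_2\otimes b_3)\otimes(a_4\otimes b_1)=a_1^+b_2^-\otimes a_2^+b_1^-.$$
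So $\Phi$ preserves the coproduct. Being an algebra isomorphism, it then also preserves the counit and the antipode. ∎

### Part (b)

With $\eta$ from Proposition 3, define
$$\xi(a)=\eta(a_2)\,(\tau a_3)^+a_1^-.$$
Applying (14) to the bracket below gives
$$\begin{aligned}\xi(a\circ b)&=\eta(a_3b_2)\,(\tau a_4)^+\big[\langle\tau b_4,a_1\rangle(\tau b_3)^+a_2^-\big]b_1^-\\
&=\langle\tau b_3,a_2\rangle\,\eta(a_3b_2)\,(\tau a_4)^+a_1^-(\tau b_4)^+b_1^-\\
&=\eta(a_2\circ b_2)\,(\tau a_3)^+a_1^-(\tau b_3)^+b_1^-\\
&=\xi(a)\xi(b).\end{aligned}$$

Next, $(\varepsilon\otimes\mathrm{id})\mu^{-1}\xi(a)=\eta(a_2)a_1$. For $a\in(T/R)_\beta\,g$, this equals $\eta(\varrho^{p(\beta)}g)\,a$ modulo lower degree. The scalar is nonzero because the elements of $G$ are $\circ$-invertible. Hence $\xi$ is injective.

On generators,
$$\xi(\varrho)=-\omega z,\qquad\xi(K_i)=K_{\tau i}^+K_i^-,\qquad\xi(E_i)=(-\omega)^{p(i)}\varrho_i^+E_i^-+t_iE_{\tau i}^+K_i^-.$$
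Since $\Phi^{-1}(a^\pm)=\iota^\pm(a)$, their images under $\Phi^{-1}$ are
$$-\omega\tilde\varrho,\qquad\tilde\varrho^{\,p(i)}\tilde k_{\tau i},\qquad\tilde\varrho^{\,p(i)}\big(\omega^{p(i)}F_i+t_iE_{\tau i}K_i'\big)=(\omega\tilde\varrho)^{p(i)}B_i.$$
By Theorem C, $H^\imath$ is generated by $\varrho$, the $E_i$, and the $K_i$ with their inverses. So the image of $\Phi^{-1}\xi$ is exactly $\mathbf U^\imath$. ∎

## 7. Two remarks

**The hypothesis is sharp in basic type.** If $i$ is isotropic and $\tau i=i$, then $E_i^2=0$. By (8), $E_i\circ E_i=\kappa_iZ_i$, so $E_i$ is $\circ$-invertible. But $B_i$ is not invertible, since $\varepsilon(B_i)=0$. So the conclusion of B(b) fails. Condition $(*)$ fails too, because $t_i\zeta_{ii}=-1$.

**Beyond basic type.** By Lemma 1, Theorem B holds for any symmetric matrix of powers of $q$ and any admissible $R$, provided $\tau$ fixes no odd node. This covers affine and indefinite super Cartan data, and requires no knowledge of generators of $R$. When generators are known, Theorems B and C together give a presentation of $\mathbf U^\imath$.
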